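# Embeddings of 3-manifolds in 6-space via Seifert surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a closed connected oriented 3-manifold. A. Skopenkov classified smooth embeddings $N\to\mathbb R^6$ up to isotopy by the Whitney and the Kreck invariants. We give a short proof of his theorem. If the invariants of two embeddings agree, then after ambient surgeries their Seifert surfaces become embeddings of one and the same 4-manifold with a 2-dimensional spine. These are isotopic by general position. The proof needs no modified surgery, smoothing theory or Whitney trick. Haefliger's theorem on knots $S^3\to\mathbb R^6$ is obtained as a special case.

## 1. Introduction

### Main result

All manifolds and embeddings are smooth, and (co)homology is integral unless stated otherwise. Throughout, $N$ is a closed connected oriented 3-manifold, and $\operatorname{Emb}^6(N)$ is the set of isotopy classes of embeddings $N\to\mathbb R^6$.

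For $u\in H_1(N)$ define $d(u)\ge0$ by $u\cdot H_2(N)=d(u)\mathbb Z$. By Poincaré duality, $d(u)$ is the divisibility of $u$ modulo torsion. Put $\mathbb Z_0=\mathbb Z$. The invariants $W$ and $\eta_u$ are recalled below.

**Classification Theorem** [Sk08]. *The Whitney invariant $W:\operatorname{Emb}^6(N)\to H_1(N)$ is onto, and for every $u\in H_1(N)$ the Kreck invariant $\eta_u:W^{-1}(u)\to\mathbb Z_{d(u)}$ is a bijection.*

The case $N=S^3$ is due to Haefliger [Ha62, Ha66]. For general $N$ we know of two proofs, both in [Sk08]. The first constructs a diffeomorphism between the complements by Kreck's modified surgery [Kr99], and uses Haefliger's knots to realize the values of $\eta_u$. The second combines the PL classification, Haefliger's smoothing theory, his theorem on knots, and the formula of [BH70] for the smoothing obstruction.

Our proof uses none of these results and no lemma of [Sk08]. In particular, we also prove that the invariants are well defined. Besides textbook facts on handles, characteristic classes and the signature, we need the following three classical theorems.

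- **Immersion Theorem** [Hi59]. *If $V$ is a compact manifold of dimension less than 6, then taking the differential gives a bijection between regular homotopy classes of immersions $V\to\mathbb R^6$ and homotopy classes of bundle monomorphisms $TV\to V\times\mathbb R^6$.*
- **Lickorish–Wallace Theorem** [Li62]. *$N$ is the boundary of a 4-ball with 2-handles attached.*
- **Bordism Theorem** [St68, Chapter XI]. *A closed spin$^c$ 4-manifold is a spin$^c$ boundary if its signature and the square of its Chern class are zero.*

(The last theorem also follows from the classical fact that Chern numbers detect complex bordism. Since $Spin/SU$ is 3-connected, the spin$^c$ structure comes from a stable complex structure. For this structure $c_1^2=0$ and $2c_2=c_1^2-3\sigma=0$.)

Several ingredients are borrowed.

- The expression $(\sigma-e^2)/8$ in terms of Seifert surfaces appears in [GM86, Ta04] for $S^3$, in [Ta06] for homology spheres, and in [Sk08] in general.
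- Takase [Ta07] embeds 4-dimensional handlebodies by the Immersion Theorem and changes the signature of a Seifert surface by adding copies of $\pm\mathbb CP^2$. His classification [Ta06] relies on Haefliger's theorem.
- The identity $c^2=\sigma$ in §3 and the embedding of the punctured $\mathbb CP^2$ go back to [BH70]; compare also [Mo08].
- The folklore construction of Seifert surfaces, and the comparison of $W$ with linking classes, are adapted from [Sk08].
- Passing to the middle level of a 5-dimensional cobordism is Wall's device [Wa64]. Levine [Le70] classifies simple knots of codimension two by comparing Seifert surfaces.

What appears to be new is the proof of injectivity, which obtains the isotopy directly from a spin$^c$ bordism between Seifert surfaces.

### Definition of the Whitney invariant

The definitions in this subsection and the next are those of [Sk08]. Other sign conventions would not affect the theorem.

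Fix a ball $B\subset N$ and put $N_0=N-\operatorname{Int}B$. Fix an embedding $g:N\to\mathbb R^5\subset\mathbb R^6$, which exists by [Hi61]. Any embedding $f:N\to\mathbb R^6$ can be isotoped to agree with $g$ on $N_0$. (The Stiefel manifold $V_{6,3}$ is 2-connected and $N_0$ has a 2-dimensional spine, so one argues as for the Spine Lemma below.)

Choose a generic homotopy $B\times I\to\mathbb R^6$ rel $\partial B$ from $f|_B$ to $g|_B$. Its intersection with $f(N-B)$ represents the *Whitney invariant*
$$W(f)\in H_1(N_0,\partial N_0)\cong H_1(N).$$

### Definition of the Kreck invariant

Let $C_f\subset S^6$ be the complement of an open tubular neighborhood of $f(N)$. Let $A_f\in H_4(C_f,\partial C_f)\cong\mathbb Z$ be the generator whose boundary projects to $[N]$.

Suppose that $W(f)=W(f')=u$. An orientation-preserving diffeomorphism $\varphi:\partial C_f\to\partial C_{f'}$ covering $\operatorname{id}_N$ is a *spin isomorphism* if over $N_0$ it is induced by an isotopy between $f|_{N_0}$ and $f'|_{N_0}$. For such $\varphi$ put $M=C_f\cup_\varphi(-C_{f'})$. Take a class $y\in H^2(M)$ whose restrictions to $C_f$ and $C_{f'}$ are Poincaré dual to $A_f$ and $A_{f'}$. The *Kreck invariant* is
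$$\eta(f,f')=\frac{(y\,p_1(M)-4y^3)[M]}{24}\mod d(u).$$
The Formula Lemma below shows that $\varphi$ and $y$ exist and that the residue does not depend on them. Finally, fix $f'\in W^{-1}(u)$ and put $\eta_u(f)=\eta(f,f')$.

## 2. Proof of the Classification Theorem

### Spin$^c$ structures and Seifert surfaces

A *spin$^c$ structure* $s$ on an oriented vector bundle $\xi$ over $X$ is an isomorphism class of pairs $(L,\tau)$, where $L$ is an oriented plane bundle and $\tau$ is a spin structure on $\xi\oplus L$; see [Go97]. Its Chern class $c(s)$ is the Euler class of $L$. A spin$^c$ structure on a manifold is one on its tangent bundle. We use the following standard facts.

- Oriented manifolds of dimension at most 4 have spin$^c$ structures.
- The group $H^2(X)$ acts on spin$^c$ structures freely, transitively and naturally, and $c(s+b)=c(s)+2b$.
- The only obstruction to extending a structure from $A\subset X$ to $X$ lies in $H^3(X,A)$.
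- Structures restrict to boundaries, and can be glued along parts of the boundary on which they agree. Structures on $X$ and on $-X$ are identified by means of $I\times X$.

If $Y$ is a closed oriented 4-manifold, then $c(s)$ is a characteristic element of its intersection form. Hence
$$\lambda(Y,s):=\frac{\sigma(Y)-c(s)^2}{8}$$
is an integer. It is a spin$^c$ bordism invariant.

A *spin$^c$ surgery* on $(X,s)$ is a surgery on a framed circle in $\operatorname{Int}X$, together with an extension of $s$ over the trace $T$. An extension always exists because $H^3(T,X)=0$. The result is the other end of $T$ with the restricted structure.

Let $F:V\to\mathbb R^6$ be an embedding of a compact oriented 4-manifold. Orient its normal bundle $\nu_F$ by the equality $TV\oplus\nu_F=V\times\mathbb R^6$. The spin structure of $\mathbb R^6$ then gives a spin$^c$ structure $s_F$ on $V$ with $L=\nu_F$. We call $F$ a *Seifert surface* for $f$ if $\partial V=N$ and $F|_N=f$. The manifold $V$ need not be connected.

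### An outline of the proof

The first two lemmas express the invariants through Seifert surfaces. They are proved in §3. Here $PD$ is Poincaré duality, and the signs $\pm$ do not depend on $f$.

**Seifert Surface Lemma.** *(a) Every embedding $f:N\to\mathbb R^6$ has a connected Seifert surface of any prescribed signature.*

*(b) The structure $s_f:=s_F|_N$ is the same for all Seifert surfaces $F$ of $f$. Moreover,*
$$s_f-s_g=\pm PD\,W(f)\qquad\text{and}\qquad c(s_f)=\pm2PD\,W(f).$$

For Seifert surfaces $F:V\to\mathbb R^6$ and $F':V'\to\mathbb R^6$ put $Y=V\cup_N(-V')$. A *gluing* is a spin$^c$ structure on $Y$ that restricts to $s_F$ and $s_{F'}$.

**Formula Lemma.** *Suppose that $W(f)=W(f')=u$. Then $\eta(f,f')$ is well defined. For any Seifert surfaces of $f$ and $f'$, the integers $\lambda(Y,s)$, where $s$ runs over all gluings, form exactly the residue class $\eta(f,f')$ modulo $d(u)$. If also $W(f'')=u$, then*
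$$\eta(f,f')+\eta(f',f'')=\eta(f,f'').$$

The next three lemmas are proved at the end of this section. A *2-handlebody* is a compact oriented 4-manifold built from handles of index at most 2.

**Spine Lemma.** *Let $V$ be a 2-handlebody. Every spin$^c$ structure on $V$ equals $s_F$ for some embedding $F:V\to\mathbb R^6$, and $F$ is unique up to isotopy.*

**Surgery Lemma.** *Let $F:V\to\mathbb R^6$ be a connected Seifert surface for $f$, and let $(U,s)$ be obtained from $(V,s_F)$ by a spin$^c$ surgery. Then $f$ has a Seifert surface $G:U\to\mathbb R^6$ with $s_G=s$.*

**Trading Lemma.** *Let $X$ be an oriented $n$-manifold, $n=4$ or $5$, built on $A\times I$ from handles of positive index, where $A$ is connected. By surgeries on interior circles one can replace the 1-handles by $(n-2)$-handles, keeping the other handles.*

*Proof of the surjectivity of $W$ and $\eta_u$.* Take a 4-ball with 2-handles $V$ such that $\partial V=N$. Since $H^3(V,N)\cong H_1(V)=0$, any spin$^c$ structure on $N$ extends to a structure $s$ on $V$. By the Spine Lemma $s=s_F$ for some embedding $F$. Thus $s_f$, where $f=F|_N$, can be any spin$^c$ structure on $N$. So $W$ is onto by the Seifert Surface Lemma (b).

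Now choose $s$ so that $W(f)=u$. Replace $(V,s)$ by its connected sum with $\pm\mathbb CP^2$, where the summand carries the structure whose Chern class is three times a generator. The sum is again a 2-handlebody, so it can be embedded in the same way. The structure on $N$ is unchanged, while $\lambda$ of a gluing with a fixed Seifert surface for $f'$ changes by $\pm(1-9)/8=\mp1$. Repeating this and applying the Formula Lemma, we obtain all values of $\eta_u$. ∎

*Proof of the injectivity of $\eta_u$.* By additivity it suffices to show that $f$ and $f'$ are isotopic if $W(f)=W(f')$ and $\eta(f,f')=0$.

Take connected Seifert surfaces $F:V\to\mathbb R^6$ and $F':V'\to\mathbb R^6$ with $\sigma(V)=\sigma(V')$. By Novikov additivity $\sigma(Y)=0$. By the Formula Lemma there is a gluing $s$ with $\lambda(Y,s)=0$, and then $c(s)^2=0$. By the Bordism Theorem $(Y,s)$ bounds a connected spin$^c$ 5-manifold $Z$. We regard $Z$ as a cobordism from $V$ to $V'$ with side boundary $N\times I$.

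Decompose $Z$ into handles of indices 1 to 4. Apply the Trading Lemma from both ends of $Z$, extending the spin$^c$ structure over each surgery. This turns the 1-handles into 3-handles and the 4-handles into 2-handles, and does not change $\partial Z$ or its structure. Reorder the handles so that the 2-handles come first, and let $U$ be the level between the 2-handles and the 3-handles. Then $U$ is connected and $\partial U=N$. With the structure restricted from $Z$, the manifold $U$ is obtained by spin$^c$ surgeries both from $(V,s_F)$ and from $(V',s_{F'})$.

Next build $U$ on a collar of $N$ from handles of positive index, and apply the Trading Lemma once more. After these further spin$^c$ surgeries only handles of indices 2, 3 and 4 remain. Turning the decomposition upside down, we see that the new $U$ is a 2-handlebody.

By the Surgery Lemma, $f$ and $f'$ have Seifert surfaces $G,G':U\to\mathbb R^6$ with $s_G=s_{G'}$. By the Spine Lemma $G$ is isotopic to $G'$. Restricting the isotopy to $N$ gives an isotopy from $f$ to $f'$. ∎

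### Proofs of the Spine, Surgery and Trading Lemmas

*Proof of the Spine Lemma.* Let $K\subset V$ be a 2-dimensional spine, so that $V$ can be shrunk by an isotopy into any neighborhood of $K$. We have $\pi_2(SO_6)=0$. Hence spin structures on an oriented rank 6 bundle over $V$ correspond bijectively to homotopy classes of its positive trivializations.

A spin$^c$ structure $(L,\tau)$ therefore gives a monomorphism $TV\to TV\oplus L\cong V\times\mathbb R^6$. By the Immersion Theorem it is homotopic to the differential of an immersion. A generic immersion is injective on $K$, because $2+2<6$. So it embeds a neighborhood of $K$. Shrinking $V$ into this neighborhood gives the required embedding.

Suppose that $s_F=s_{F'}$. Then, under some isomorphism $\nu_F\cong\nu_{F'}$, the two trivializations of $TV\oplus\nu_F$ are homotopic. So $dF$ and $dF'$ are homotopic through monomorphisms, and $F$ is regularly homotopic to $F'$. A generic regular homotopy is injective on $K$ at every moment, because $2+2+1<6$. By compactness it is an isotopy on some neighborhood of $K$. Shrinking $V$ into this neighborhood shows that $F$ and $F'$ are isotopic. ∎

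*Proof of the Surgery Lemma.* Identify $V$ with $F(V)$. Let $T$ be the trace of the surgery and $h=D^2\times D^3$ its handle. Let $(L,\tau)$ be the given structure on $T$, chosen so that over $V$ it consists of $\nu_F$ and the spin structure of $\mathbb R^6$. Denote by $\gamma\subset V$ the attaching circle and by $e_1,e_2,e_3$ its normal framing in $V$. A trivialization of $L$ over the core of $h$ gives a frame $v_1,v_2$ of $\nu_F$ along $\gamma$.

The group $\pi_1(\mathbb R^6-V)$ is generated by conjugates of a meridian of $V$. The meridian slides off $V$ across $\partial V$, so this group is trivial. Hence the shift of $\gamma$ along $v_1$ is null-homotopic in $\mathbb R^6-V$. By general position, $\gamma$ bounds an embedded disc $D$ that leaves $V$ in the direction $v_1$ and has $D\cap V=\gamma$.

Along the boundary of any 2-disc, the frame (tangent vector, normal vector) makes one full turn relative to a constant frame of the disc. Apply this first to the core of $h$, over which $\tau$, the $e_i$ and the $v_j$ all extend. It follows that $(\dot\gamma,e_1,e_2,e_3,v_1,v_2)$ is a non-contractible loop of frames in $\mathbb R^6$. Now apply it to $D$. It follows that the loop becomes contractible when $(\dot\gamma,v_1)$ is replaced by a constant frame of $D$. Since $\pi_1(SO_4)\to\pi_1(SO_6)$ is injective, $(e_1,e_2,e_3,v_2)$ extends to a normal framing of $D$.

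Thicken $D$ along $e_1,e_2,e_3$ to a copy of $h$ that meets $V$ exactly in the attaching region. Ambient surgery along this handle gives an embedding $G:U\to\mathbb R^6$ with $G|_N=f$. Its trace is an embedding $T\to\mathbb R^6\times I$. The normal bundle $\nu_T$ of the trace and the spin structure of $\mathbb R^6\times I$ form a structure $(\nu_T,\tau')$ on $T$ that restricts to $s_F$ and $s_G$.

The field $v_2$ extends over the core of $h$ as a nowhere zero section of $L$, and also as a nowhere zero section of $\nu_T$. The union of $V$ and the core is a deformation retract of $T$. Hence the identity of $\nu_F$ extends to an isomorphism $L\cong\nu_T$ of oriented bundles. It takes $\tau$ to $\tau'$ over $V$, and so over $T$, because $H^1(T,V;\mathbb Z_2)=0$. Thus $s_G=s$. ∎

*Proof of the Trading Lemma* (standard; cf. [Ki89]). The union of $A\times I$ and the 1-handles is a boundary connected sum of $A\times I$ with copies of $S^1\times D^{n-1}$. Surgery on $S^1\times0$ replaces such a copy by $D^2\times S^{n-2}$, which has the same boundary. Taking the boundary connected sum with $D^2\times S^{n-2}$ amounts to attaching an $(n-2)$-handle. ∎

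## 3. Proof of the Seifert Surface and Formula Lemmas

### The spin$^c$ structure of a submanifold of codimension three

Let $X\subset\mathbb R^{n+3}$ be a closed oriented $n$-submanifold, where $n=3$ or $4$. Let $\pi:E\to X$ be the boundary of a thin tubular neighborhood, and let $L$ be the bundle of planes tangent to the fibers of $\pi$. With the outward normal as the first summand, we have
$$E\times\mathbb R^{n+3}=\mathbb R\oplus\pi^*TX\oplus L.$$
This equality orients $L$ and the fibers, and defines a spin$^c$ structure $\theta$ on $\pi^*TX$. The class $c(\theta)=e(L)$ takes the value 2 on each fiber. Let $a\in H^2(S^{n+3}-X)$ be the Alexander dual of $[X]$, with the sign chosen so that $a$ takes the value 1 on each fiber.

There is a unique spin$^c$ structure $s_X$ on $X$ such that
$$\pi^*s_X=\theta-a|_E.\tag{1}$$
Indeed, take any structure $s_0$ on $X$ and put $b=\theta-a|_E-\pi^*s_0\in H^2(E)$. The class $2b=e(L)-2a|_E-\pi^*c(s_0)$ vanishes on the fibers, hence so does $b$. By the Gysin sequence $b$ is the pullback of a unique class on $X$.

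Pulling back (1) by a section gives the following rule.

$(*)$ *If $\zeta$ is a unit normal field over $A\subset X$ and $\zeta^*a=0$, then $s_X|_A$ is given by the spin structure of $\mathbb R^{n+3}$ and the orthogonal complement of $\zeta$ in the normal bundle.*

**Signature Lemma** (cf. [BH70]). *If $n=4$, then $\lambda(X,s_X)=0$.*

*Proof.* Put $e=e(L)$ and $c=\pi^*c(s_X)$, so that $2a|_E=e-c$ by (1). Rationally $e^2=p_1(L)=-\pi^*p_1(X)$. Hence $e^2c$ and $c^3$ are pulled back from the 4-manifold $X$, and so vanish. The class $a$ is defined on the complement of the tubular neighborhood, whose boundary is $E$. Therefore
$$0=(e-c)^3[E]=e(e^2+3c^2)[E]=2\bigl(-3\sigma(X)+3c(s_X)^2\bigr).\qquad∎$$

For $X=f(N)$ we have $E=\partial C_f$, and we write $a_f$ for $a$. Up to a sign independent of $f$, this class is Poincaré dual to $A_f$.

### Proof of the Seifert Surface Lemma

*Proof of (a).* Since $N$ is parallelizable, the normal bundle of $f$ is spin. It is therefore trivial, because $\pi_2(SO_3)=0$. So $E\cong N\times S^2$. Every class in $H^2(N)$ is induced by a map to $S^2$, the 3-skeleton of $\mathbb CP^\infty$. Hence $E$ has a section $\zeta$ with $\zeta^*a_f=0$.

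Let $\Sigma\subset E$ be the image of the opposite section $-\zeta$. It meets each fiber once and misses $\zeta(N)$. A class in $H^2(E)$ is determined by its value on a fiber and its pullback by $\zeta$. So $\Sigma$, suitably cooriented, is dual to $a_f|_E$.

Consequently, the plane bundle over $C_f$ with Euler class $a_f$ has a section over $E$ whose transversal zero set is $\Sigma$. Extend this section generically over $C_f$. Its zero set is an orientable 4-manifold in $\mathbb R^6$ with boundary $\Sigma$. Add the normal segments joining $\Sigma$ to $f(N)$ and discard the closed components. This gives a connected Seifert surface.

To change its signature, consider
$$P=\{(x,\ell)\in D^4\times\mathbb CP^1\mid x\in\ell\}\ \subset\ D^4\times S^2\ \subset\ \partial(D^4\times D^3)=S^6 .$$
This is $D^4\subset\mathbb C^2$ blown up at the origin, so $\sigma(P)=\pm1$, depending on the orientation. Its boundary is the graph of the Hopf map $S^3\to S^2$. Contracting the second factor of $S^3\times D^3$ moves this graph to $S^3\times0$, so $\partial P$ is unknotted. Thus the embedded boundary connected sum with $\pm P$ changes the signature by $\pm1$ and preserves the isotopy class of $f$. An ambient isotopy then restores $f$ itself. ∎

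*Proof of (b).* Let $F:V\to\mathbb R^6$ be a Seifert surface for $f$, and let $\zeta$ be its outward normal field along $N$. The shift of $f(N)$ along $\zeta$ misses $F(V)$, so $\zeta^*a_f=0$. By $(*)$ we get $s_F|_N=s_{f(N)}$. This structure depends only on the isotopy class of $f$.

Let $N_1$ be $N_0$ with an open collar removed. If $f=f'$ on $N_0$, then over $N_1$ the two bundles $E$ and the two structures $\theta$ coincide. So (1) gives
$$\pi^*(s_f-s_{f'})=a_{f'}-a_f\quad\text{on }\pi^{-1}N_1.\tag{2}$$

Take $f'=g$. The right-hand side of (2) is the linking class of the cycle $g(B)-f(B)$. This cycle misses the whole tubular neighborhood over $N_1$, including $f(N_1)$. Hence the right-hand side is $\pi^*w$, where $w\in H^2(N_1)$ is dual to the intersection of $f(N_1)$ with any 4-chain bounded by the cycle. The homotopy in the definition of $W(f)$ is such a chain, up to sign. Since $H^2(N)\cong H^2(N_1)$ and $\pi^*$ is injective, $s_f-s_g=\pm PD\,W(f)$. In particular, $W$ is well defined.

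It remains to show that $c(s_g)=0$. The unit normal to $\mathbb R^5$ shifts $g(N)$ into an open half-space, which is contractible and misses $g(N)$. By $(*)$, the class $c(s_g)$ is the normal Euler class of the closed oriented submanifold $g(N)\subset\mathbb R^5$. This class is zero. ∎

### Proof of the Formula Lemma

*Step 1: changing the gluing.* Gluings exist because $s_f=s_{f'}$. By the Mayer–Vietoris sequence, if $s$ is one of them, then all of them are the structures $s+b$, where $b\in H^2(Y)$ is dual to a closed oriented surface $S\subset N$. We have $b^2=0$ and $c(s)b=c(s_f)[S]=\pm2u\cdot S$. Hence
$$\lambda(Y,s+b)-\lambda(Y,s)=-\tfrac12c(s)b=\mp u\cdot S.$$
So the numbers $\lambda(Y,s)$ form exactly one residue class modulo $d(u)$. Denote it by $\Lambda(F,F')$.

*Step 2: additivity.* Let $F'':V''\to\mathbb R^6$ be a Seifert surface for $f''$. Take gluings on $V\cup_N(-V')$ and on $V'\cup_N(-V'')$. Multiply both manifolds by $I$ and identify the two copies of $V'$ in the upper ends. The result is a spin$^c$ bordism from their disjoint union to a gluing on $V\cup_N(-V'')$. Therefore
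$$\Lambda(F,F')+\Lambda(F',F'')=\Lambda(F,F'').$$

*Step 3: changing the Seifert surfaces.* Suppose that $F$ and $F'$ are Seifert surfaces for the same embedding $f$. Round the corners of
$$\{1\}\times F(V)\ \cup\ [-1,1]\times f(N)\ \cup\ \{-1\}\times F'(V')\ \subset\ \mathbb R\times\mathbb R^6 .$$
We obtain a submanifold $X\cong Y$ of $\mathbb R^7$. The upward field shifts the flat top of $X$ into an open half-space disjoint from $X$. By $(*)$, the structure $s_X$ restricts to $s_F$ on $V$. The downward field shows in the same way that it restricts to $s_{F'}$ on $V'$. So $s_X$ is a gluing, and $\Lambda(F,F')=0$ by the Signature Lemma.

Together with Step 2, this shows that in general $\Lambda(F,F')$ depends only on $f$ and $f'$. An ambient isotopy carries a Seifert surface along with its spin$^c$ structure, so $\Lambda(F,F')$ depends only on their isotopy classes.

*Step 4: comparison with the Kreck invariant.* The restrictions $f|_{N_0}$ and $f'|_{N_0}$ are isotopic. The resulting isomorphism of normal bundles extends over $B$, because $\pi_2(SO_3)=0$. So spin isomorphisms exist. Take any of them, $\varphi$. After an ambient isotopy we may assume that $f=f'$ on $N_0$ and that $\varphi$ is the identity over $N_1$.

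The pair $(E,\pi^{-1}N_1)$ has the cohomology of $(D^3,S^2)\times S^2$, which vanishes in degrees at most 2. So spin structures on $E$ and classes in $H^2(E)$ are determined by their restrictions to $\pi^{-1}N_1$. Hence the spin structures of $C_f$ and $C_{f'}$ glue to a spin structure on $M$. Also $\varphi^*a_{f'}=a_f$ on $E$, by (2). By the Mayer–Vietoris sequence, a class $y$ as in §1 exists.

Take any such $y$. The plane bundle over $M$ with Euler class $y$ has a section over $E$ whose transversal zero set is the submanifold $\Sigma$ constructed above. Extend this section generically over $M$, and let $Y$ be its zero set, oriented so as to be dual to $y$. Both $\Sigma$ and $\varphi(\Sigma)$ are sections over $N$. So adding normal segments to $Y\cap C_f$ and $-(Y\cap C_{f'})$ gives Seifert surfaces $V$ and $V'$ for $f$ and $f'$, and $Y\cong V\cup_N(-V')$.

The normal bundle of $Y$ and the spin structure of $M$ form a gluing $s$ with $c(s)=y|_Y$. Hence
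$$y^3[M]=c(s)^2\qquad\text{and}\qquad y\,p_1(M)[M]=p_1(TM|_Y)[Y]=3\sigma(Y)+c(s)^2 .$$
It follows that $(y\,p_1(M)-4y^3)[M]/24=\lambda(Y,s)$. Thus every choice of $\varphi$ and $y$ gives the residue $\Lambda(F,F')$, and Steps 1–3 yield all the assertions of the lemma. ∎

## 4. Some remarks

(1) Let $k:S^3\to\mathbb R^6$ be a knot, and normalize $\eta_0$ by the standard embedding. A boundary connected sum of Seifert surfaces for $f$ and $k$ is a Seifert surface for $f\#k$, and $\lambda$ is additive under connected sums. Hence
$$W(f\#k)=W(f)\qquad\text{and}\qquad\eta(f\#k,f)\equiv\eta_0(k)\mod d(W(f)).$$
For $N=S^3$ this gives Haefliger's isomorphism of groups $\operatorname{Emb}^6(S^3)\cong\mathbb Z$. In general it shows that this group acts transitively on $W^{-1}(u)$ with stabilizer $d(u)\mathbb Z$, which is the Addendum to the Classification Theorem in [Sk08].

(2) The argument depends on the dimensions: 5-dimensional cobordisms can be reduced to 2- and 3-handles, and 2-complexes do not knot in $\mathbb R^6$. We make no claim about the higher-dimensional theorems of [Sk08].
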